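\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\T{{\cal T}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Ext{{\rm Ext}}
\def\sys{{\rm sys}}
\def\re{\mathop{\rm Re}}
\def\tgamma{{\widetilde\gamma}}
\def\qed{{\hfill $\diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
}

\title{The extremal length systole is not a topological Morse
function and violates Voronoi's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the extremal length systole is not a topological Morse
function on the Teichm\"uller space of closed surfaces of genus~$3$,
nor for a set of genera of density one. We also resolve an
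alternative left open by Fortier Bourque, Mart\'{\i}nez-Granado and
Vargas Pallete by showing that both of its possibilities occur:
Voronoi's criterion fails for this function, and the punctured
regular octahedron is not a local maximum.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\T_{g,n}$ be the Teichm\"uller space of genus $g$ surfaces with
$n$ punctures, and $\T_g=\T_{g,0}$. The {\em extremal length systole}
of $X\in\T_{g,n}$ is
$$
\sys(X)=\min_\alpha \Ext_X(\alpha),
$$
where $\alpha$ runs over the classes of simple closed curves that are
homotopic neither to a point nor to a puncture. A curve attaining the
minimum will be called {\em shortest}.

Two facts underlie the theory of the hyperbolic systole. The first is
{\em Voronoi's criterion}, proved in that setting by
Schmutz~\cite{Schmutz} and Bavard~\cite{Bavard}. It says that a
surface is a local maximum if and only if the differentials of the
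lengths of its shortest curves affinely span the cotangent space (the
surface is {\em perfect}) and satisfy a linear relation with positive
coefficients (it is {\em eutactic}). The second is Akrout's
theorem~\cite{Akrout} that the hyperbolic systole is a {\em
topological Morse function}: near every point, in a suitable
continuous chart, it is a constant plus either a coordinate or a
nondegenerate quadratic form.

Fortier Bourque, Mart\'{\i}nez-Granado and Vargas Pallete~\cite{FMV}
began the corresponding study for extremal length. Using the ``if''
part of the criterion, which remains valid, they proved that the
Bolza surface is a local maximum of $\sys$. They also found that the
sphere punctured at the vertices of a regular octahedron is not
perfect. So this sphere is not a local maximum, or else the criterion
is false for $\sys$. They left this alternative open, expecting the
latter.

The proofs in the hyperbolic case use the convexity of length
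functions. Extremal length is not convex along Teichm\"uller
geodesics~\cite{LR,FR}. Sagman~\cite{Sagman}, drawing on work on
unstable minimal surfaces such as~\cite{MSS}, showed that no
Riemannian metric makes all extremal length functions convex. These
results rule out the known proofs. They do not decide the statements
themselves, which involve only the shortest curves of a surface. Here
we show that both statements are false for extremal length.

\subsection{The main steps of the argument}

Let $X_n$ be the sphere punctured at the $n$th roots of unity. For
even $n$, let $Y_n$ be the closed surface $\zeta^2=z^n-1$.

{\bf 1.} The shortest curves of $X_n$ surround two consecutive
punctures. Those of $Y_n$ are their lifts.

{\bf 2.} The Jenkins--Strebel differential of a shortest curve of
$X_n$ has only four poles. The other punctures lie on its critical
graph, and up to second order they have no effect on the extremal
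length.

{\bf 3.} It follows that near $X_n$ the systole is governed by $n$
quadratic forms on a space of dimension $n-3$. We diagonalize each of
them, and also their mean.

{\bf 4.} For $n=5$ the forms are never simultaneously nonnegative on
a nonzero vector. For most even $n$, the set where they are positive
has too much homology in the fixed locus of a reflection. Smith
theory carries this back to $\T_{0,n}$, and then to closed surfaces.

\medskip

This leads to the first two of our three results.

\begin{theorem}\label{Thm:morse}
For $g=3$, and for all $g$ in a set of natural density one, $\sys$ is
a topological Morse function neither on $\T_g$ nor on $\T_{0,2g+2}$.
The Morse condition fails at $Y_{2g+2}$ and at $X_{2g+2}$,
respectively.
\end{theorem}

\begin{theorem}\label{Thm:pentagon}
The surface $X_5$ is a strict local maximum of $\sys$ on $\T_{0,5}$,
but it is not perfect.
\end{theorem}

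\begin{theorem}\label{Thm:octahedron}
The sphere punctured at the vertices of a regular octahedron is not a
local maximum of $\sys$ on $\T_{0,6}$.
\end{theorem}

The genera in Theorem~\ref{Thm:morse} are given by the explicit
condition of Definition~\ref{Def:good}. We do not decide the
remaining genera, which include $g=2$. Nor do we decide whether
Voronoi's criterion fails on closed surfaces.

\subsection{The organization of the paper}

Section~\ref{Sec:ext} collects the classical facts that we use.
Steps 1--3 occupy Section~\ref{Sec:polygons}.
Theorems~\ref{Thm:pentagon} and~\ref{Thm:octahedron} are proved in
Section~\ref{Sec:voronoi}, the latter by a separate computation.
Section~\ref{Sec:morse} contains the topological arguments and the
proof of Theorem~\ref{Thm:morse}.

\section{Extremal length}\label{Sec:ext}

\subsection{Jenkins--Strebel differentials: a review}

By definition, $\Ext_X(\alpha)$ is the supremum of
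$\ell(\alpha)^2/{\rm area}(X)$ over all conformal metrics, where
$\ell(\alpha)$ is the infimum of lengths in the class $\alpha$. Its
inverse is the largest modulus of an embedded ring with core
$\alpha$. This ring is swept out by the closed trajectories of an
integrable holomorphic quadratic differential, the {\em
Jenkins--Strebel differential} of $\alpha$. Up to a positive factor,
it is the only such differential whose regular trajectories are all
closed and homotopic to $\alpha$; see~\cite{Strebel}.

A quasiconformal map changes extremal lengths by a factor bounded by
its dilatation. We will also use Minsky's inequality~\cite{Minsky}
\begin{equation}\label{Eq:minsky}
\Ext_X(\alpha)\,\Ext_X(\beta)\ge i(\alpha,\beta)^2,
\end{equation}
where $i$ is the geometric intersection number.

For $0<m<1$ put $\Delta=\sqrt{1-m\sin^2t}$ and
$$
K(m)=\int_0^{\pi/2}\frac{dt}{\Delta},\quad
E(m)=\int_0^{\pi/2}\Delta\,dt,\quad
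\tau(m)=\frac{K(1-m)}{K(m)},\quad
\kappa(m)=\frac{E(m)}{mK(m)}.
$$
We have the classical identities
\begin{equation}\label{Eq:legendre}
\frac{dK}{dm}=\frac{E-(1-m)K}{2m(1-m)},\qquad
\frac{d\tau}{dm}=-\frac{\pi}{4m(1-m)K^2}
\end{equation}
and the inequalities
\begin{equation}\label{Eq:kappa}
\frac{\sqrt{1-m}}{m}\le\kappa(m)\le\frac1m-\frac12 .
\end{equation}
To see (\ref{Eq:kappa}), note that $E/K$ is the mean of $\Delta^2$
for the measure $dt/\Delta$. This measure is invariant under the
involution $\Delta\mapsto\sqrt{1-m}/\Delta$, which gives the lower
bound. Its density increases, so the mean of $\sin^2t$ is at least
$1/2$, which gives the upper bound.

Finally, by a theorem of Schneider~\cite{Schneider}, {\em the ratio
$E(m)/K(m)$ is transcendental for algebraic $m\in(0,1)$}. So is,
therefore, $\kappa(m)$.

\subsection{Two examples}

\begin{example}\label{Ex:four}
Let $a,b,c,d$ lie in this order on a circle, and let
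$$
m=\frac{(c-b)(d-a)}{(c-a)(d-b)}\in(0,1).
$$
The double cover of the sphere branched at these points is
$\C/(\Z+i\tau\Z)$, with $\tau=\tau(m)$. Its flat metric descends to a
metric of area $\tau/2$ on the sphere. The complement of the arcs
$bc$ and $da$ is then a cylinder of circumference $1$. Hence, on the
four-punctured sphere, the curve around the arc $bc$ has extremal
length $2/\tau(m)$. If the points are moved slightly off the circle,
this becomes $2/\re\tau(m)$.

Any closed curve avoiding the four points colors them in two colors,
by the parity of the winding numbers. If the coloring is $bc|ad$, the
curve lifts to a closed curve on the torus with period $p+iq\tau$,
where $p$ is odd. Its length is then at least $1$. If the coloring is
$ac|bd$, both $p$ and $q$ are odd, and the square of the length is at
least $1+\tau^2\ge2\tau$.
\end{example}

\begin{example}\label{Ex:cover}
Let $X\in\T_{0,2g+2}$, and let $Y$ be the closed double cover
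branched at the punctures. Let $\gamma$ surround an arc joining two
punctures, and let $\tgamma$ be the preimage of this arc. The
component of the critical graph of the Jenkins--Strebel differential
that contains these two punctures is a tree with no other leaves,
hence an arc. Thus the extremal ring lifts to two rings that join
along a regular closed trajectory. They form a single ring of twice
the modulus, so
$$
\Ext_Y(\tgamma)=\tfrac12\,\Ext_X(\gamma).
$$
See also~\cite{FMV}, Section~4.
\end{example}

\section{Regular polygons}\label{Sec:polygons}

Fix $n\ge5$ and put
$$
\theta=\frac\pi n,\qquad s_j=\sin j\theta,\qquad
\phi_j=(2j+1)\theta .
$$
The punctures of $X_n$ are $z_j=e^{2ij\theta}$, $j\in\Z/n$. The $j$th
{\em side} is the arc of the unit circle from $z_j$ to $z_{j+1}$; its
midpoint has argument $\phi_j$. Let $\gamma_j$ be the curve around
this side, and let $m_j$ be the cross-ratio of
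$z_{j-1},z_j,z_{j+1},z_{j+2}$ as in Example~\ref{Ex:four}. At $X_n$
every $m_j$ equals
$$
m=1-\frac1{4\cos^2\theta}<\frac34 .
$$
From now on $\kappa=\kappa(m)$ and $L=2/\tau(m)$. Since $K(m)<\pi$
and $K(1-m)>\pi/2$, we have $L<4$.

\subsection{The shortest curves}

\begin{proposition}\label{Prop:shortest}
There is a number $L'>L$ with the following properties. (i)~On $X_n$
the curves $\gamma_j$ have extremal length $L$, and all other curves
have extremal length at least $L'$. (ii)~For even $n$, the curves
$\tgamma_j$ on $Y_n$ have extremal length $L/2$, and all other curves
have extremal length at least $L'/2$.
\end{proposition}

\paragraph{Proof.}
The extremal ring of Example~\ref{Ex:four} for
$z_{j-1},\dots,z_{j+2}$ contains no puncture. Hence
$\Ext(\gamma_j)=L$, and $\Ext(\tgamma_j)=L/2$ by
Example~\ref{Ex:cover}.

Let $\alpha$ be another curve, in minimal position with the sides (on
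$X_n$) or with the $\tgamma_j$ (on $Y_n$). In the second case we push
it off the branch points. If it crosses the $j$th side at least twice
on $X_n$, then $i(\alpha,\gamma_j)\ge4$, and (\ref{Eq:minsky}) gives
$\Ext(\alpha)\ge16/L>4$. If it crosses $\tgamma_j$ at least twice on
$Y_n$, then $\Ext(\alpha)\ge8/L>2$.

So we may assume that $\alpha$, or its projection to the sphere,
crosses each side at most once. The number of crossings is even, and
it is positive because $\alpha$ is not contained in a disc. The
crossed sides divide the points $z_j$ into blocks of consecutive
points, which the parity of the winding number colors alternately.
This coloring depends only on the homotopy class of $\alpha$. On
$Y_n$ each color contains an even number of points, because the
projection has a closed lift.

We now use the metric of Example~\ref{Ex:four} for four suitable
points. On $Y_n$ we use its pull-back, which has twice the area, so
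that the bounds below are halved.

If there are at least four blocks, choose four points of alternating
colors. We get $\Ext(\alpha)\ge4$.

Suppose there are two blocks, of sizes $r\le n-r$. The case $r=1$ is
impossible: on $X_n$ the curve would be peripheral, and on $Y_n$ the
number $r$ is even. If $r=2$, then $\alpha$ is homotopic to some
$\gamma_j$ or to a lift of it, which we have excluded. If $r\ge3$,
choose the endpoints of the two crossed sides. Their cross-ratio is
$1-s_1^2/s_r^2>m$. Since $\tau$ decreases, we get
$\Ext(\alpha)\ge2/\tau(1-s_1^2/s_r^2)>L$. \qed

\bigskip

Consequently $\sys=\min_j\Ext(\gamma_j)$ in a neighborhood of $X_n$,
and $\sys=\min_j\Ext(\tgamma_j)$ in a neighborhood of $Y_n$.

\subsection{Only four punctures matter to second order}

\begin{proposition}\label{Prop:invisible}
If $X\in\T_{0,n}$ is at distance $d$ from $X_n$ in a smooth chart,
then
$$
\Ext_X(\gamma_j)=\frac2{\re\tau(m_j)}+o(d^2).
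$$
\end{proposition}

The proof is the classical logarithmic cut-off, which is used for a
related purpose in~\cite{SS}.

\paragraph{Proof.}
Put $L_j=2/\re\tau(m_j)$. Forgetting all the punctures except
$z_{j-1},\dots,z_{j+2}$ gives $\Ext_X(\gamma_j)\ge L_j$.

The four-punctured sphere is a flat cylinder bounded by two slits:
the inner slit from $z_j$ to $z_{j+1}$, and the outer slit from
$z_{j+2}$ to $z_{j-1}$. Scale the cylinder to height $1$, and let $u$
be the distance to the outer slit. The Dirichlet energy of $u$ is the
area $L_j$.

At $X_n$ the $n-4$ forgotten punctures are distinct interior points
of the outer slit. The flat structure depends smoothly on $X$. So,
for small $d$, these punctures lie in disjoint flat squares of a
fixed size, with coordinates $(\xi,\eta)$ in which $u=|\eta|$ and the
puncture is $(0,\eta_0)$, with $\eta_0=O(d)$.

Fix $\varepsilon>0$. A point has zero capacity, so there is a smooth
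function $\chi$, compactly supported in the square and equal to $1$
near its center, with $\int|\nabla\chi|^2<\varepsilon$. In each
square replace $u$ by $|\eta-\eta_0\chi|$. Since
$\int\partial\chi/\partial\eta=0$, this adds
$\eta_0^2\int|\nabla\chi|^2$ to the energy.

For small $d$, the zero set of the new function is an arc close to
the outer slit and passing through all the forgotten punctures. This
arc and the inner slit bound a ring in $X$ with core $\gamma_j$, and
our function equals $0$ and $1$ on the two boundary components. By
the Dirichlet principle, the inverse of the modulus of the ring is at
most the energy. Thus
$$
\Ext_X(\gamma_j)\le L_j+C\varepsilon d^2
$$
for small $d$, with $C$ independent of $\varepsilon$. \qed

\subsection{A family of quadratic forms}

Consider the holomorphic functions
$$
v_j=\log\frac{1-m_j}{1-m}
$$
near $X_n$. Write the punctures as $z_j=e^{2i(j\theta+t_j)}$ with
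small complex $t_j$, and put $\delta_j=t_{j+1}-t_j$. Then
\begin{equation}\label{Eq:sines}
1-m_j=\frac{\sin(\theta+\delta_{j-1})\,\sin(\theta+\delta_{j+1})}
{\sin(2\theta+\delta_{j-1}+\delta_j)\,
\sin(2\theta+\delta_j+\delta_{j+1})},
\end{equation}
and the linear part of $v_j$ is
$(\delta_{j-1}+\delta_{j+1}-2\cos2\theta\;\delta_j)/\sin2\theta$.

For $0\le k\le n/2$, call the span of $(\cos k\phi_j)_j$ and
$(\sin k\phi_j)_j$ in $\R^n$ the $k$th {\em mode}. On this mode the
linear part of $v$ is the multiplication by $-2\mu_k/\sin2\theta$,
where
$$
\mu_k=\cos2\theta-\cos2k\theta .
$$
Let $A\subset\R^n$ be the sum of the modes with $k\ge2$. We have
$\sum\delta_j=0$ and $\mu_1=0$, while $\mu_k>0$ for $k\ge2$. So the
image of $dv$ is $A\otimes\C$, whose dimension $n-3$ is that of
$\T_{0,n}$. The orthogonal projection of $v$ to $A\otimes\C$ is
therefore a holomorphic chart centered at $X_n$. We denote it by
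$$
w=x+iy,\qquad x,y\in A .
$$

Define quadratic forms $H_j$ by
$$
v_j+\frac\kappa2\,v_j^2=w_j+\frac12H_j(w)+O(|w|^3).
$$
They have real coefficients, because $v$ is real for real $t_j$.

By (\ref{Eq:legendre}), the function $f(v)=\tau(1-(1-m)e^v)$
satisfies $f'(0)=\pi/(4mK^2)>0$ and $f''(0)/f'(0)=\kappa$. Put
$$
F_j=\frac2{f'(0)}\left(\frac1{\Ext(\gamma_j)}-\frac1L\right).
$$
Proposition~\ref{Prop:invisible} now reads
\begin{equation}\label{Eq:F}
F_j=x_j+\frac12H_j(x)-\frac12H_j(y)+o(|w|^2).
\end{equation}
Near $X_n$ we have $\sys>L$ exactly when all the $F_j$ are negative.

The vectors $\lambda^i$, $i\in\Z/n$, defined by
$$
\lambda^0_j=1-\frac{\cos\phi_j}{\cos\theta}
=\frac{2s_js_{j+1}}{\cos\theta},
\qquad \lambda^i_j=\lambda^0_{j-i},
$$
are orthogonal to $A$. The entries of $\lambda^i$ are positive,
except for $\lambda^i_{i-1}=\lambda^i_i=0$. The mean of these vectors
is $(1,\dots,1)$.

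\begin{definition}
We denote by $R_i=\sum_j\lambda^i_jH_j$ the corresponding quadratic
forms on $A$, and by $\overline R=\sum_jH_j$ their mean.
\end{definition}

The rotations of $X_n$ shift the coordinates $w_j$ cyclically and
permute the forms $R_i$.

\begin{proposition}\label{Prop:necessary}
On the set $\{\sys\ge L\}$ we have, as $w\to0$,
$$
|x|=O(|y|^2)\qquad\mbox{and}\qquad
R_i(y)\ge-o(|y|^2)\quad\mbox{for all }i .
$$
\end{proposition}

\paragraph{Proof.}
All the $F_j$ are nonpositive, so $x_j\le O(|w|^2)$ by (\ref{Eq:F}).
Since $\sum x_j=0$, we get $|x|=O(|w|^2)$ and hence $|x|=O(|y|^2)$.
Then $0\ge\sum_j\lambda^i_jF_j=-\frac12R_i(y)+o(|y|^2)$. \qed

\subsection{Diagonalizing the forms}

Call $y\in\R^n$ {\em even} if $y_{-1-j}=y_j$ for all $j$, and {\em
odd} if $y_{-1-j}=-y_j$. Put
$$
\nu_l=1-\frac{\cos l\theta}{\cos\theta},\qquad 2\le l\le n-2 .
$$

\begin{proposition}\label{Prop:spectrum}
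(i)~The modes are orthogonal for $\overline R$, and on the $k$th mode
$$
\overline R(y)=\Bigl(\kappa-\frac1{\mu_k}\Bigr)\sum_jy_j^2 .
$$
(ii)~The form $\sum_j\lambda^0_jy_j^2$ is positive definite on $A$.
There is a basis $y^2,\dots,y^{n-2}$ of $A$, orthogonal both for this
form and for $R_0$, such that
$$
R_0(y^l)=\Bigl(\kappa-\frac1{\nu_l}\Bigr)
\sum_j\lambda^0_j\,(y^l_j)^2 .
$$
The vector $y^l$ is odd for even $l$, and even for odd $l$.
\end{proposition}

\paragraph{Proof.}
For $\lambda\perp A$ the function $\sum\lambda_jv_j$ has zero
differential at $X_n$, so its quadratic part can be computed in any
parameters. By definition,
\begin{equation}\label{Eq:R}
\sum\lambda_jH_j(w)=\kappa\sum\lambda_jw_j^2
+2\cdot\Bigl(\mbox{quadratic part of }\sum\lambda_jv_j\Bigr).
\end{equation}
It is enough to consider real deformations.

{\bf 1. The mean.}
By (\ref{Eq:sines}), the quadratic part of $\sum v_j$ is
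$$
\frac{\sum(\delta_j+\delta_{j+1})^2}{\sin^22\theta}
-\frac{\sum\delta_j^2}{\sin^2\theta}.
$$
The modes are orthogonal for it. On the $k$th mode it equals
$-2\mu_k|\delta|^2/\sin^22\theta=-|w|^2/(2\mu_k)$. This proves~(i).

{\bf 2. Coordinates adapted to $R_0$.}
Send $z_0$ to $\infty$ and the unit circle to the real line, so that
the other punctures of $X_n$ become $-\cot j\theta$. The gap $d_j$
between the punctures $j$ and $j+1$ then equals $s_1/(s_js_{j+1})$.
For a nearby configuration, write
$$
\frac{d_j}{d_{j-1}}=\frac{s_{j-1}}{s_{j+1}}\,e^{p_j},
\qquad 2\le j\le n-2 .
$$
The $p_j$ are local coordinates. For $1\le j\le n-2$ we have
$$
v_j={\rm const}
-\log\Bigl(1+\frac{s_{j-1}}{s_{j+1}}\,e^{p_j}\Bigr)
-\log\Bigl(1+\frac{s_{j+2}}{s_j}\,e^{-p_{j+1}}\Bigr),
$$
where the terms with $s_0=s_n=0$ are absent. Put
$u_j=s_{j-1}s_{j+1}p_j/(2\cos\theta)$ and $u_1=u_{n-1}=0$. We expand
the logarithms using $s_{j-1}+s_{j+1}=2s_j\cos\theta$. To first
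order,
\begin{equation}\label{Eq:wu}
s_js_{j+1}w_j=u_{j+1}-u_j,\qquad 1\le j\le n-2 .
\end{equation}
In particular $w_1,\dots,w_{n-2}$ determine $w$, which proves the
definiteness in~(ii).

The term $p_j^2$ occurs in $v_{j-1}$ and in $v_j$, each time with the
coefficient $-s_{j-1}s_{j+1}/(8s_j^2\cos^2\theta)$. Hence
(\ref{Eq:R}) gives
\begin{equation}\label{Eq:R0}
\frac{\cos\theta}2\,R_0=
\kappa\sum_{j=1}^{n-2}\frac{(u_{j+1}-u_j)^2}{s_js_{j+1}}
-\sum_{j=2}^{n-2}\frac{2\cos\theta\;u_j^2}{s_{j-1}s_{j+1}} .
\end{equation}
The first sum is $\frac12\cos\theta\sum\lambda^0_jw_j^2$.

{\bf 3. The eigenvectors.}
A vector $u$ is an eigenvector of the first sum with respect to the
second, with eigenvalue $\nu_l$, if and only if
\begin{equation}\label{Eq:rec}
s_{j-1}u_{j+1}+s_{j+1}u_{j-1}-2\cos(l\theta)\,s_ju_j=0,
\qquad 2\le j\le n-2 .
\end{equation}
This is a recurrence of $q$-ultraspherical type, and it has
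elementary solutions. By the product formulas for sines, substituting
$u_j=\sin((l\pm1)j\theta)$ in the left-hand side gives
$-2s_1s_{l\pm1}\cos(lj\theta)$. Therefore
$$
u_j=s_{l-1}\sin((l+1)j\theta)-s_{l+1}\sin((l-1)j\theta)
$$
solves (\ref{Eq:rec}). It satisfies $u_1=0$ and $u_{n-j}=(-1)^lu_j$.
It is nonzero for $2\le l\le n-2$, because the vectors
$(\sin kj\theta)_{1\le j\le n-1}$, $1\le k\le n-1$, are independent.

We have found $n-3$ eigenvectors with distinct eigenvalues. Let $y^l$
be the corresponding vectors of $A$. Their parity follows from
(\ref{Eq:wu}). \qed

\section{Voronoi's criterion}\label{Sec:voronoi}

\subsection{The pentagon}

\paragraph{Proof of Theorem~\ref{Thm:pentagon}.}
By (\ref{Eq:F}), the differentials of the extremal lengths of the
five shortest curves are multiples of the $dx_j$. They span a plane
in a cotangent space of real dimension $4$. So $X_5$ is not perfect.

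For $n=5$ we have
$$
m=\frac1{2\cos\theta}=\frac{\sqrt5-1}2,\qquad
\nu_2=m,\qquad \nu_3=2-m .
$$
The upper bound in (\ref{Eq:kappa}) gives $\kappa-1/\nu_2\le-1/2$ and
$\kappa-1/\nu_3<2/5$.

Up to scale, a nonzero vector of $A$ has the form
$y_j=\cos(2\phi_j-t)$. Its even part $\cos t\cos2\phi_j$ is a multiple
of $y^3$, and its odd part $\sin t\sin2\phi_j$ is a multiple of
$y^2$. Since $\cos5\phi_j=-1$, we have
$$
\sum\lambda^0_j\cos^22\phi_j=\frac52(1+m),\qquad
\sum\lambda^0_j\sin^22\phi_j=\frac52(1-m).
$$
Proposition~\ref{Prop:spectrum} yields
$$
\frac25R_0(y)\le\frac25(1+m)\cos^2t-\frac12(1-m)\sin^2t
\le0.65\cos^2t-0.19\sin^2t .
$$

Passing from $R_0$ to $R_i$ shifts $t$ by $4\pi i/5$, where $i$ is
the index. Modulo $\pi$ these shifts are all the multiples of
$\pi/5$. For one of them $\cos^2t\le\sin^2(\pi/10)<0.1$, and the
right-hand side is less than $-0.1$. Hence $\min_iR_i(y)\le-c|y|^2$
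on $A$, for some $c>0$. By Proposition~\ref{Prop:necessary}, $X_5$ is
an isolated point of $\{\sys\ge L\}$. \qed

\subsection{The octahedron}

For $a>0$ let $O_a$ be the sphere punctured at
$0,\infty,\pm a,\pm i/a$, so that $O_1$ is the regular octahedron. We
use the following result of~\cite{FMV} (Section~6 and Lemma~3.1):
{\em the shortest curves of $O_1$ are the four curves that separate
two opposite faces, and only finitely many curves have extremal
length below any given bound.}

\paragraph{Proof of Theorem~\ref{Thm:octahedron}.}
The reflections in the coordinate axes preserve $O_a$ and permute the
four curves transitively. So, for $a$ near $1$, we have
$\sys(O_a)=\Ext_{O_a}(\gamma)$, where $\gamma$ separates
$P=\{0,a,i/a\}$ from $Q=\{\infty,-a,-i/a\}$. We will show that
$I=2\pi/\Ext_{O_a}(\gamma)$ has a strict local maximum at $a=1$.

{\bf 1. A coordinate in which $P$ does not move.}
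The M\"obius map
$$
\eta=\frac{2/z-1/a+ia}{1/a+ia}
$$
sends $P$ to $\{\infty,1,-1\}$ and $Q$ to $\{b,2b-1,2b+1\}$, where
$$
b=\frac{ia^2-1}{ia^2+1}=ie^{is},\qquad s=\frac\pi2-2\arctan a^2 .
$$
We take $s$ as the parameter. A dot denotes $d/ds$ at $s=0$. The
three points of $Q$ move along the vector field
$$
ib\Bigl(2-\frac{(\eta-2b)^2-1}{b^2-1}\Bigr)
\frac\partial{\partial\eta}.
$$

Now put $W=(\eta+i\sqrt3)/(\eta-i\sqrt3)$, $\rho=2-\sqrt3$ and
$t=\rho^3$. Then $P=\{W^3=1\}$, and at $s=0$ we have
$Q=\{1+tW^3=0\}$. Write the vector field above as
$\xi(W)\,\partial/\partial W$, with $\xi=\xi_0+\xi_1W+\xi_2W^2$. A
field $(c_0+c_1\eta+c_2\eta^2)\,\partial/\partial\eta$ has
$\xi_1=(c_0+3c_2)/(i\sqrt3)$, so in our case
$$
\xi_1=-\frac2{\sqrt3}\cdot\frac{b(b^2+2)}{b^2-1}.
$$
At $s=0$ the field is
$(\frac12+2i\eta-\frac12\eta^2)\,\partial/\partial\eta$. Evaluating
it at $\eta=\mp i\sqrt3$ gives $\xi_0$ and $\xi_2$. Thus, at $s=0$,
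\begin{equation}\label{Eq:xi}
\xi_0=i\Bigl(1+\frac1{\sqrt3}\Bigr),\quad
\xi_1=\frac i{\sqrt3},\quad
\xi_2=-\rho\xi_0,\quad
\xi_0\xi_2=\frac23,\quad
\dot\xi_1=\frac2{\sqrt3}.
\end{equation}
The set $Q$ is the zero set of a cubic $G$ which can be normalized so
that
$$
G|_{s=0}=1+tW^3,\qquad \dot G=3\xi_2W-3t\xi_0W^2-3t\xi_1W^3 .
$$
Indeed, $\dot G+\xi\,dG/dW$ then vanishes on $Q$.

{\bf 2. The differential.}
Let $-\psi\,dW^2$ be the Jenkins--Strebel differential of $\gamma$,
scaled to circumference $2\pi$. Then $I$ is the height of its
cylinder. Write
$$
\psi=C\,\frac{W+\alpha+\beta W^2}{(W^3-1)\,G(W)} .
$$
At $s=0$ the differential is the pull-back under $W\mapsto W^3$ of
the one in Example~\ref{Ex:four} for the points $-1/t,0,1,\infty$. So
at $s=0$ we have $\alpha=\beta=0$ and $C>0$, and the critical graph
consists of two tripods. The legs of the inner one are the segments
$[0,\omega]$, $\omega^3=1$.

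All zeros and poles are simple, and therefore $\psi$ is real analytic
in $s$ near $0$. Indeed, up to a positive factor, it is determined by
prescribing the real parts of the periods of $\sqrt\psi\,dW$ on the
double cover, cf.~\cite{HM}. The implicit function theorem applies,
because a holomorphic $1$-form with imaginary periods is zero.

Gardiner's formula~\cite{Gardiner} for the derivative of extremal
length takes the form
$dI/ds=\re\frac1{2\pi i}\oint_\gamma\psi\,\xi\,dW$, where $\gamma$
runs counterclockwise around $P$. (The sign and the constant can be
read off from a round ring, with $\psi=W^{-2}$ and $\xi=W$.) By the
residue theorem,
$$
\frac{dI}{ds}=\re\;\frac C3\sum_{W^3=1}
\frac{W\,(W+\alpha+\beta W^2)\,\xi(W)}{G(W)} .
$$
At $s=0$ this is $\re C\xi_1/(1+t)=0$. Differentiating once more, we
get
\begin{equation}\label{Eq:second}
\frac{1+t}C\,\ddot I=\re\left[
\frac{\dot C}C\,\xi_1+\frac{3t\xi_1^2}{1+t}
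+\dot\alpha\xi_2+\dot\beta\xi_0
+\dot\xi_1-3\,\frac{1-t}{1+t}\,\xi_0\xi_2\right].
\end{equation}
Here and below all quantities are evaluated at $s=0$.

{\bf 3. The variation of the differential.}
The involution $z\mapsto-i/z$ exchanges $P$ and $Q$ and preserves
$\gamma$. Hence it exchanges the two zeros of the differential. To
first order in $s$, these zeros are given by $W=-s\dot\alpha$ and
$1/W=-s\dot\beta$. To the same order, the involution is
$W\mapsto-1/(\rho W)$ followed by the flow of $\xi$ for time $s$.
Therefore
\begin{equation}\label{Eq:beta}
\dot\beta=\xi_2-\rho\dot\alpha .
\end{equation}

Next, the periods of $\sqrt\psi\,dW$ along the three inner legs stay
imaginary. We differentiate them as integrals over loops around the
legs, and then shrink the loops; the resulting singularities are
integrable. Let $\langle\cdot\rangle$ be the mean over $0<r<1$ with
density $r^{1/2}(1-r^3)^{-1/2}(1+tr^3)^{-1/2}$. We find that
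$$
\bigl\langle(\dot\psi/\psi)(\omega r)\bigr\rangle
=Z_0+\omega Z_1+\bar\omega Z_2
$$
is real for each cube root of unity $\omega$, where
\begin{align*}
Z_0&=\frac{\dot C}C+3t\xi_1\Bigl\langle\frac{r^3}{1+tr^3}\Bigr\rangle,\\
Z_1&=\dot\beta\langle r\rangle
 -3\xi_2\Bigl\langle\frac r{1+tr^3}\Bigr\rangle,\\
Z_2&=\dot\alpha\langle1/r\rangle
 +3t\xi_0\Bigl\langle\frac{r^2}{1+tr^3}\Bigr\rangle .
\end{align*}
This means that $Z_0$ is real and $Z_1=\overline{Z_2}$.

Substitute (\ref{Eq:beta}) in the last equation. Since $\xi_0$ and
$\xi_2$ are imaginary, its real part gives $\re\dot\alpha=0$. Using
$\xi_0=-\xi_2/\rho$, we then obtain
$$
\dot\alpha\,\bigl(\langle1/r\rangle-\rho\langle r\rangle\bigr)
=\xi_2\left\langle\frac{3r+3\rho^2r^2}{1+tr^3}-r\right\rangle .
$$
Thus $\dot\alpha$ is a positive multiple of $\xi_2$, and
$\dot\alpha\xi_2<0$.

{\bf 4. Conclusion.}
Since $Z_0$ is real and $\xi_1=i/\sqrt3$, the first two terms of
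(\ref{Eq:second}) contribute
$$
-t\left(\frac1{1+t}-\Bigl\langle\frac{r^3}{1+tr^3}\Bigr\rangle\right)<0 .
$$
By (\ref{Eq:xi}) and (\ref{Eq:beta}), the next two contribute
$\xi_0\xi_2+2\dot\alpha\xi_2<2/3$. Finally $t=26-15\sqrt3$, so
$(1-t)/(1+t)=5/(3\sqrt3)$. Hence
$$
\frac{1+t}C\,\ddot I<\frac23+\frac2{\sqrt3}-\frac{10}{3\sqrt3}
=\frac{2\sqrt3-4}{3\sqrt3}<0 .
$$
So $\sys(O_a)>\sys(O_1)$ for all $a\ne1$ close to $1$. \qed

\section{The Morse property}\label{Sec:morse}

All homology and cohomology groups in this section have coefficients
in $\Z/2$.

\subsection{A local invariant}

\begin{definition}
For a continuous function $f$ on a manifold and a point $o$, put
$$
\beta(f,o)=\dim\;\varinjlim_B\,H^*\bigl(B\cap\{f>f(o)\}\bigr),
$$
where $B$ runs over the open neighborhoods of $o$.
\end{definition}

This number is invariant under local homeomorphisms. For a
topological Morse function, and for balls $B$ in a Morse chart, the
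set $B\cap\{f>f(o)\}$ is empty, contractible, or homotopy equivalent
to a sphere. Hence $\beta(f,o)\le2$ at every point.

The next statement is a local form of the Smith--Floyd inequality.

\begin{proposition}\label{Prop:smith}
Let $\sigma$ be a smooth involution that fixes $o$ and preserves $f$.
Then $\beta(f|_{{\rm Fix}\,\sigma},o)\le\beta(f,o)$.
\end{proposition}

\paragraph{Proof.}
We may assume that $\beta(f,o)$ is finite, and we may use only
invariant neighborhoods $B$. Put $U=B\cap\{f>f(o)\}$ and
$U^\sigma=U\cap{\rm Fix}\,\sigma$. The Smith sequence (\cite{Bredon},
Chapter~III) contains the exact pieces
$$
H^i(U)\longrightarrow H^i(U/\sigma,U^\sigma)\oplus H^i(U^\sigma)
\longrightarrow H^{i+1}(U/\sigma,U^\sigma).
$$
They are natural in $B$, so they remain exact in the direct limit.
Let $b_i$, $b_i^\sigma$, $c_i$ be the dimensions of the limits of
$H^i(U)$, $H^i(U^\sigma)$, $H^i(U/\sigma,U^\sigma)$. Then
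$c_i+b_i^\sigma\le b_i+c_{i+1}$, and $c_i=0$ for $i>\dim U$. It
follows that all the $c_i$ are finite. Summing over $i$ gives the
claim. \qed

\subsection{Good values of $n$}

From now on $n=2N$.

\begin{definition}\label{Def:good}
We say that $N$ is {\em good} if
$$
\nu_{2k-2}<\frac1\kappa<\mu_k
$$
for some integer $k$ with $2\le k\le N$.
\end{definition}

\begin{proposition}\label{Prop:good}
The number $N=4$ is good, and the good numbers have density one.
\end{proposition}

\paragraph{Proof.}
For $N=4$ we have $m=1/\sqrt2$, $\nu_4=1$ and $\mu_3=\sqrt2$. The
inequalities (\ref{Eq:kappa}) give $1/\sqrt2<\kappa<1$, so $k=3$
works.

Put $T=1/\kappa(3/4)$. By (\ref{Eq:kappa}) we have $6/5\le T\le3/2$,
so $T=1-\cos\pi r$ for some $r\in(0,1)$. By Schneider's theorem $T$
is transcendental, and hence $r$ is irrational. As $N\to\infty$, up
to errors $O(N^{-2})$ that are uniform in $k$,
$$
\frac1\kappa=1-\cos\pi r,\qquad
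\mu_k=1-\cos\frac{\pi k}N,\qquad
\nu_{2k-2}=1-\cos\frac{\pi(k-1)}N .
$$
So $k=\lceil Nr\rceil$ works, unless $Nr$ is within $O(1/N)$ of an
integer. The sequence $Nr$ is equidistributed modulo $1$, so these
exceptions have density zero. \qed

\subsection{Two quadratic inequalities}

Let $A^-\subset A$ be the space of odd vectors, and $S$ its unit
sphere. The vectors $e_k=(\sin k\phi_j)_j$, $2\le k\le N$, form an
orthogonal basis of $A^-$. Denote by $q_+$, $q_-$ and $q$ the
restrictions of $R_0$, $R_N$ and $\overline R$ to $A^-$. Since
$\lambda^0_j+\lambda^N_j=2$, we have $q=(q_++q_-)/2$. The half-turn
$j\mapsto j+N$ preserves $A^-$ and exchanges $q_+$ and $q_-$. Put
$$
V=\{y\in S\mid q_+(y)>0,\ q_-(y)>0\}.
$$
Sets of this kind have been studied in general by
Agrachev~\cite{Agrachev}. We prove the two facts that we need
directly.

\begin{proposition}\label{Prop:V}
If $N$ is good, then $\dim H_*(V)\ge3$.
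\end{proposition}

\paragraph{Proof.}
Let $p$ and $p'$ be the numbers of positive eigenvalues of $q$ and of
$q_+$. By Proposition~\ref{Prop:spectrum}, $p$ counts those of
$\mu_2<\dots<\mu_N$ that exceed $1/\kappa$, and $p'$ counts those of
$\nu_2<\nu_4<\dots<\nu_{2N-2}$ that exceed $1/\kappa$. With $k$ as in
Definition~\ref{Def:good}, we get
$$
p'\le N-k<p .
$$
The half-turn sends $e_N$ to $\pm e_N$, so
$q_+(e_N)=q_-(e_N)=q(e_N)>0$. Thus $V$ is not empty.

Suppose that $\dim H_*(V)\le2$. The antipodal map is a free
involution of the manifold $V$, so by Smith's fixed point theorem $V$
is not acyclic. It therefore has the homology of a sphere $S^d$.
Projecting to the positive eigenspace of $q_+$ gives an odd map
$V\to S^{p'-1}$. The Borsuk--Ulam theorem holds for mod~$2$ homology
spheres, by the Gysin sequence. Hence $d\le p'-1<p-1$.

Put $V_\pm=\{y\in S\mid q_\pm(y)>0,\ q(y)>0\}$. Then $V_+\cap V_-=V$,
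and $V_+\cup V_-=\{q>0\}$ is homotopy equivalent to $S^{p-1}$. In the
Mayer--Vietoris sequence
$$
\widetilde H_i(V)\longrightarrow
\widetilde H_i(V_+)\oplus\widetilde H_i(V_-)\longrightarrow
\widetilde H_i(S^{p-1})
$$
the middle term has dimension at most $1$, because $d\ne p-1$. Its
two summands are isomorphic by the half-turn, so both vanish. Thus
$V_+$ is an acyclic manifold with a free involution, which
contradicts Smith's theorem. \qed

\begin{remark}
For $N=4$ the set $V$ can be seen directly. Both $q_+$ and $q_-$ have
signature $(1,2)$, so each is positive on two opposite convex cones.
The four pairwise intersections of these cones contain $e_3$, $e_4$,
$-e_3$ and $-e_4$, one each. So $V$ consists of four discs.
\end{remark}

The next proposition allows us to neglect the error term
in~(\ref{Eq:F}).

\begin{proposition}\label{Prop:stable}
For small $\varepsilon>0$, the inclusions of subsets of $S$
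$$
V'=\{q_\pm\ge\varepsilon\}\ \subset\ V\ \subset\
V''=\{q_\pm>-\varepsilon\}
$$
are homotopy equivalences.
\end{proposition}

\paragraph{Proof.}
The number $m$ is algebraic, so $\kappa$ is transcendental. In
particular $\kappa\ne1/\nu_l$, and $q_\pm$ are nondegenerate.

Consider the binary form $D(a,b)=\det(aq_++bq_-)$, computed in the
basis $(e_k)$. By (\ref{Eq:wu}) and (\ref{Eq:R0}), it is a polynomial
in $\kappa$ with algebraic coefficients. The coefficient of its top
power $\kappa^{N-1}$ is the determinant of
$$
(a+b)\sum y_j^2-\frac{a-b}{\cos\theta}\sum\cos\phi_j\;y_j^2 .
$$
In the basis $(e_k)$, the matrix of the second sum is tridiagonal,
with nonzero entries next to the diagonal. So its eigenvalues with
respect to the first sum are simple, and this determinant has no
repeated factor. It follows that the discriminant of $D$ is a nonzero
polynomial in $\kappa$ with algebraic coefficients. It cannot vanish,
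so $D$ has no multiple root.

Suppose that $q_+(y)=q_-(y)=0$ at a point $y\in S$ where $dq_+$ and
$dq_-$ are dependent on $T_yS$. Both differentials also vanish on the
radial direction, so $y$ lies in the kernel of some $aq_++bq_-$ with
$(a,b)\neq(0,0)$. As $y$ is isotropic for every form of the pencil,
$(a:b)$ is a multiple root of $D$. This is impossible.

So at each point of the level $\min(q_+,q_-)=0$, those of the two
forms that vanish have independent differentials. A partition of
unity gives a vector field near this compact level along which
$\min(q_+,q_-)$ increases at a rate bounded below by a positive
constant. Its flow provides the homotopy equivalences. \qed

\subsection{Back to the systole}

\paragraph{Proof of Theorem~\ref{Thm:morse}.}
Let $g=N-1\ge3$, where $N$ is good. In view of
Proposition~\ref{Prop:good}, it suffices to show that
$\beta(\sys,X_n)\ge3$ and $\beta(\sys,Y_n)\ge3$.

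{\bf 1. A reflection.}
Complex conjugation is a symmetry of $X_n$. It induces a smooth
involution $\sigma$ of $\T_{0,n}$ that preserves $\sys$. On
configurations it acts by $z_j\mapsto\bar z_{-j}$, and in our chart
by $w_j\mapsto\bar w_{-1-j}$. So its fixed points are the $w=x+iy$
with $x$ even and $y$ odd. The same symmetry shows that the vector
$H(y)=(H_j(y))_j$ is even when $y$ is odd.

For a neighborhood $B$ of $X_n$, put
$U_B=B\cap{\rm Fix}\,\sigma\cap\{\sys>L\}$. Fix $V'$ and $V''$ as in
Proposition~\ref{Prop:stable}.

{\bf 2. A map from $U_B$ to $V''$.}
By Proposition~\ref{Prop:necessary}, for all sufficiently small $B$
the formula $\Pi(x+iy)=y/|y|$ defines a map $\Pi:U_B\to V''$.

{\bf 3. A map from $V'$ to $U_B$.}
For $y\in V'$ we choose, continuously in $y$, an even vector
$b\in\R^n$ with positive entries such that
$$
\sum\lambda^0_jb_j=q_+(y),\qquad\sum\lambda^N_jb_j=q_-(y).
$$
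To do so, set $b_j=\varepsilon'>0$ for $j\notin\{-1,0,N-1,N\}$. The
first equation then determines $b_{N-1}=b_N$, and the second
determines $b_{-1}=b_0$. These are positive if $\varepsilon'$ is
small enough, since $q_\pm(y)\ge\varepsilon$.

The vector $x(y)=\frac12(H(y)-b)$ is even and orthogonal to
$\lambda^0$ and $\lambda^N$. These two vectors, together with the odd
vector $(\sin\phi_j)_j$, span $A^\perp$. Hence $x(y)\in A$. At the
point $\Phi_t(y)=t^2x(y)+ity$, formula (\ref{Eq:F}) gives
$$
F_j=-\tfrac12\,b_jt^2+o(t^2),
$$
uniformly on the compact set $V'$. So, for any $B$, the map $\Phi_t$
sends $V'$ to $U_B$ when $t>0$ is small enough.

{\bf 4. The punctured sphere.}
The composition $\Pi\circ\Phi_t$ is the inclusion $V'\subset V''$,
which is a homotopy equivalence. Therefore
$\Pi^*:H^*(V'')\to H^*(U_B)$ is injective for every small $B$, and it
remains injective in the direct limit. By
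Propositions~\ref{Prop:smith}, \ref{Prop:stable} and~\ref{Prop:V},
$$
\beta(\sys,X_n)\ge\beta(\sys|_{{\rm Fix}\,\sigma},X_n)
\ge\dim H^*(V)\ge3 .
$$

{\bf 5. The closed surface.}
The hyperelliptic involution of $Y_n$ acts on $\T_g$ as a holomorphic
involution preserving $\sys$. Its fixed locus is identified with
$\T_{0,n}$ by taking branched double covers. By
Proposition~\ref{Prop:shortest} and Example~\ref{Ex:cover}, near
$Y_n$ the restriction of $\sys$ to this locus is one half of the
systole of the punctured sphere. A second application of
Proposition~\ref{Prop:smith} gives
$$
\beta(\sys,Y_n)\ge\beta(\sys,X_n)\ge3 .
$$

Since a topological Morse function has $\beta\le2$ everywhere,
Theorem~\ref{Thm:morse} follows. \qed

\begin{thebibliography}{99}

\bibitem{Agrachev} A.~A.~Agrachev, {\em Topology of quadratic maps
and Hessians of smooth maps}, J. Soviet Math. {\bf 49} (1990).

\bibitem{Akrout} H.~Akrout, {\em Singularit\'es topologiques des
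systoles g\'en\'eralis\'ees}, Topology {\bf 42} (2003).

\bibitem{Bavard} C.~Bavard, {\em Systole et invariant d'Hermite},
J. Reine Angew. Math. {\bf 482} (1997).

\bibitem{Bredon} G.~E.~Bredon, {\em Introduction to Compact
Transformation Groups}, Academic Press, 1972.

\bibitem{FMV} M.~Fortier Bourque, D.~Mart\'{\i}nez-Granado,
F.~Vargas Pallete, {\em The extremal length systole of the Bolza
surface}, arXiv:2105.03871.

\bibitem{FR} M.~Fortier Bourque, K.~Rafi, {\em Non-convex balls in
the Teichm\"uller metric}, J. Differential Geom. {\bf 110} (2018).

\bibitem{Gardiner} F.~P.~Gardiner, {\em Measured foliations and the
minimal norm property for quadratic differentials}, Acta Math.
{\bf 152} (1984).

\bibitem{HM} J.~Hubbard, H.~Masur, {\em Quadratic differentials and
foliations}, Acta Math. {\bf 142} (1979).

\bibitem{LR} A.~Lenzhen, K.~Rafi, {\em Length of a curve is
quasi-convex along a Teichm\"uller geodesic}, arXiv:1002.3939.

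\bibitem{MSS} V.~Markovi\'c, N.~Sagman, P.~Smillie, {\em Unstable
minimal surfaces in $\R^n$ and in products of hyperbolic surfaces},
arXiv:2206.02938.

\bibitem{Minsky} Y.~Minsky, {\em Teichm\"uller geodesics and ends of
hyperbolic $3$-manifolds}, Topology {\bf 32} (1993).

\bibitem{Sagman} N.~Sagman, {\em Non-convexity of extremal length},
arXiv:2303.04471.

\bibitem{SS} N.~Sagman, P.~Smillie, {\em Unstable minimal surfaces in
symmetric spaces of non-compact type}, arXiv:2208.04885.

\bibitem{Schmutz} P.~Schmutz, {\em Riemann surfaces with shortest
geodesic of maximal length}, Geom. Funct. Anal. {\bf 3} (1993).

\bibitem{Schneider} Th.~Schneider, {\em Arithmetische Untersuchungen
elliptischer Integrale}, Math. Ann. {\bf 113} (1937).

\bibitem{Strebel} K.~Strebel, {\em Quadratic Differentials},
Springer, 1984.

\end{thebibliography}

\end{document}
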